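\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\DR}{\mathrm{H}_{\mathrm{DR}}}
\newcommand{\cris}{\mathrm{H}_{\mathrm{cris}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Assumption}[theorem]{Notation and Assumptions}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lifting Automorphisms of Hodge Type by Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

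\begin{document}

\begin{abstract}
Lyu and Pan proved that, in the presence of infinitesimal Torelli, an
automorphism of the closed fibre of a smooth projective family lifts when its
cohomological action respects the Hodge filtration. The base is either a
complex power series ring or a ring of Witt vectors in odd characteristic. We
give one short proof for both bases. We glue two copies of the family along a
partial lift of the automorphism, and extract the next lift from the de Rham
complex of the glued scheme.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $g_0$ be an automorphism of a fibre $X_0$ of a smooth projective family.
Its graph is a cycle on $X_0\times X_0$. According to the variational Hodge
conjecture, the class of this cycle should stay algebraic for as long as it
stays a Hodge class. Bloch~\cite{Bloch} confirmed the conjecture for
semi-regular subvarieties. Lyu and Pan~\cite{LP} found a criterion, involving
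a single cohomological degree $m$, under which $g_0$ itself deforms. The
purpose of this paper is to simplify the proof of their criterion.

We say that a smooth projective scheme $X_0$ over a field satisfies
\emph{infinitesimal Torelli in degree $m$} if the cup product map
\begin{equation}\label{eq:torelli}
\Ho^1(X_0,T_{X_0})\rightarrow\bigoplus_{r+q=m}
\Hom\bigl(\Ho^q(X_0,\Omega^r_{X_0}),\Ho^{q+1}(X_0,\Omega^{r-1}_{X_0})\bigr)
\end{equation}
is injective.

First let $R=\C[[t_1,\ldots,t_n]]$, and let $X$ be smooth and projective over
$R$ with closed fibre $X_0$. Each class in $\DR^m(X_0/\C)$ is the value of a
unique horizontal section for the Gauss--Manin connection, and these sections
define an $R$-linear isomorphism~\cite[Proposition~8.9]{Katz70}
\begin{equation}\label{eq:sigma0}
\sigma\colon\DR^m(X_0/\C)\otimes_\C R\xrightarrow{\sim}\DR^m(X/R).
\end{equation}

\begin{defi}\label{def:type}
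An automorphism $g_0$ of $X_0$ is of \emph{$m$-Hodge type} if the endomorphism
$h=\sigma\circ g_0^*\circ\sigma^{-1}$ of $\DR^m(X/R)$ maps each step $\F^r$ of
the Hodge filtration into itself.
\end{defi}

\begin{theorem}[{\cite[Theorem~1.2]{LP}}]\label{thm:0}
Let $X$ be smooth and projective over $R=\C[[t_1,\ldots,t_n]]$, and let
$m\geq0$. If $X_0$ satisfies infinitesimal Torelli in degree $m$, then every
automorphism $g_0$ of $X_0$ of $m$-Hodge type is the restriction of an
$R$-automorphism $g$ of $X$. Moreover, $g^*=h$ on $\DR^m(X/R)$.
\end{theorem}

Next let $R=W=W(k)$, where $k$ is a perfect field of characteristic $p$. The
role of~\eqref{eq:sigma0} is now played by the comparison isomorphism
\begin{equation}\label{eq:sigmap}
\sigma\colon\cris^m(X_0/W)\xrightarrow{\sim}\DR^m(X/W),
\end{equation}
and we read Definition~\ref{def:type} with this $\sigma$.

\begin{theorem}[{\cite[Theorem~1.6]{LP}}]\label{thm:p}
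Let $p>2$ and $m\geq0$. Let $X$ be a smooth projective $W$-scheme whose Hodge
groups $\Ho^j(X,\Omega^i_{X/W})$ are free and whose Hodge--de Rham spectral
sequence degenerates at $E_1$. If $X_0$ satisfies infinitesimal Torelli in
degree $m$, then every $k$-automorphism $g_0$ of $X_0$ of $m$-Hodge type is the
restriction of a $W$-automorphism of $X$.
\end{theorem}

For $K3$ surfaces, Theorem~\ref{thm:p} goes back to
Ogus~\cite[proof of Corollary~2.5]{OgusK3}. Berthelot and
Ogus~\cite[\S3]{BO83} treated abelian schemes, and related the obstruction to
lifting a morphism to the first step of the Hodge filtration. Achinger and
Zdanowicz~\cite[Remark~5.7.3]{AZ} remark that arguments of Ogus extend to a
criterion of the same kind for two liftings to be isomorphic. Related
computations over Artinian bases are made with derived de Rham cohomology by
Brantner and Taelman~\cite[\S6]{BT}, Rienks~\cite{Rienks} and Zou~\cite{Zou}.

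Lyu and Pan analyse the obstruction to lifting $g_0$ separately over the two
bases. Over $\C$ they compare it with the Kodaira--Spencer class of the
family~\cite[Lemma~3.1]{LP}. Over $W$ they use the divided power filtration
of~\cite{OgusGT} on the de Rham complex of the envelope of the graph, and
invert a quasi-isomorphism on its graded pieces by an explicit \v Cech
calculation~\cite[Proposition~4.3]{LP}.

We replace the graph in the product by a union. Suppose that $g_0$ has been
lifted to some order. We glue two copies of the next thickening along this
lift, and obtain a smooth family $Z$ with one infinitesimal parameter $\eps$.
A flat cohomology class that lies in $\F^r$ on both copies lies in $\F^r$ on
$Z$. Differentiating in $\eps$ then shows that the Kodaira--Spencer class of
$Z$ is in the kernel of~\eqref{eq:torelli}, so it vanishes. Thus
$\partial/\partial\eps$ lifts to a derivation on $Z$, and the kernel of this
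derivation is the graph of the next lift. The argument is the same over both
bases. It needs no filtration on crystalline cohomology, and no versal family
or period functor.

The ingredients are classical. The gluing is the device behind Schlessinger's
action of the tangent space on a set of liftings~\cite[\S2]{Schlessinger}. The
differentiation is the connecting map of Katz and Oda~\cite{KO}, and its
expression as a cup product is Griffiths' formula~\cite{Griffiths}, in the
algebraic form of~\cite[\S1.4]{Katz72}. That a period map with injective
derivative separates liftings is the usual local Torelli principle. Our
contribution is to reduce both theorems to one diagram chase on $Z$. No result
of~\cite{LP} is used.

\textbf{Organization.}
Section~\ref{sec:glue} constructs $Z$ and proves a lifting criterion valid
over both bases. Sections~\ref{sec:0} and~\ref{sec:p} check that flat classes
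extend to $Z$, and deduce Theorems~\ref{thm:0} and~\ref{thm:p} respectively.

\section{Gluing two liftings}\label{sec:glue}

\begin{Assumption}\label{ass}
Let $(R,\mm,k)$ be either $\C[[t_1,\ldots,t_n]]$ with $n\geq1$, or $W(k)$ with
$p>2$. Let $X$ and $X'$ be smooth projective $R$-schemes whose closed fibres
are identified with the same scheme $X_0$. We assume that the Hodge groups of
$X/R$ are free and that its Hodge--de Rham spectral sequence degenerates at
$E_1$. In the complex case this always
holds~\cite[Th\'eor\`eme~5.5]{Deligne}.

The main example is the \emph{twist of $X$ by $g_0$}. It is the scheme $X'=X$,
with the inclusion $i\colon X_0\hookrightarrow X$ replaced by
$i\circ g_0^{-1}$. An isomorphism $X'\to X$ that is the identity on $X_0$ is
then an automorphism of $X$ lifting $g_0$.
\end{Assumption}

We write $\Omega^{\geq r}$ for the subcomplex of a de Rham complex in degrees
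at least $r$, and $\Omega^{<r}$ for the quotient by it. Thus $\F^r$ is the
image of $\Ho^m(\Omega^{\geq r})\to\Ho^m(\Omega^\bullet)$, and also the kernel
of $\Ho^m(\Omega^\bullet)\to\Ho^m(\Omega^{<r})$.

\begin{lemma}\label{lem:bc}
Let $R\to A\to\bar A$ be surjections of rings. For all $j$ and $r$:
\begin{enumerate}
\item $\Ho^j(\Omega^{<r}_{X_A/A})\to\Ho^j(\Omega^{<r}_{X_{\bar A}/\bar A})$ is
surjective;
\item $\Ho^j(\Omega^{\geq r}_{X/R})\to\Ho^{j-r}(\Omega^r_{X_0})$ is surjective;
\item $\Ho^j(\Omega^{\geq r}_{X_0})\to\DR^j(X_0/k)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, $\Omega^r_{X/R}$ and $\Omega^{<r}_{X/R}$ have free cohomology.
Their alternating \v Cech complexes for a finite affine cover are bounded
complexes of flat $R$-modules, so this cohomology commutes with base change.
This gives (1) and, by degeneration, (2). By (2), the spectral sequence of
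$X_0$ degenerates as well, which is (3).
\end{proof}

\subsection{The glued scheme}
Choose ideals $\mm=I_1\supset I_2\supset\cdots$ as follows. If $R=W$, put
$I_\nu=(p^\nu)$. Otherwise, list the nonconstant monomials $\mu_1,\mu_2,\ldots$
in order of nondecreasing degree, and put $I_\nu=(\mu_\nu,\mu_{\nu+1},\ldots)$.
These ideals define the $\mm$-adic topology. Fix $\nu\geq1$ and write
\[
A=R/I_{\nu+1},\qquad \bar A=R/I_\nu=A/(\tau),\qquad Y=X_A,\qquad Y'=X'_A,
\]
where $\tau=p^\nu$ or $\mu_\nu$. Then $\tau\neq0$ and $\mm\tau=0$ in $A$.

Suppose we are given an $\bar A$-isomorphism
$f\colon X'_{\bar A}\to X_{\bar A}$ that is the identity on $X_0$. We use $f$
to identify these two schemes, and call them $\bar Y$. On the topological
space of $X_0$, put
\[
B=A\times_{\bar A}A,\qquad \OO_Z=\OO_Y\times_{\OO_{\bar Y}}\OO_{Y'}.
\]
Regard $B$ as an $A$-algebra through the diagonal. With $\eps=(0,\tau)$ we have
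\[
B=A\oplus k\eps=A[\eps]/(\eps^2,\mm\eps),\qquad \Omega^1_{B/A}=k\,d\eps .
\]
The last equality holds because $2\eps\,d\eps=0$ and $2$ is invertible.

Being smooth liftings of $\bar Y$, the schemes $Y$ and $Y'$ are isomorphic over
each affine open of $\bar Y$. Tensoring the exact sequence
\begin{equation}\label{eq:B}
0\to B\to A\oplus A\to\bar A\to0
\end{equation}
with the flat $A$-module $\OO_Y$ shows that, locally, $Z\simeq Y\times_AB$.
Hence $Z$ is a smooth $B$-scheme, and $Y$ and $Y'$ are its base changes along
the two projections $B\to A$. Their ideals in $Z$ are $\eps\OO_Z$ and
$(\eps-\tau)\OO_Z$, and each of these is isomorphic to $\OO_{X_0}$.

We shall use two exact sequences of complexes:
\begin{gather}
0\to\Omega^\bullet_{Z/B}\to\Omega^\bullet_{Y/A}\oplus\Omega^\bullet_{Y'/A}
 \to\Omega^\bullet_{\bar Y/\bar A}\to0,\label{eq:MV}\\
0\to\Omega^{\bullet-1}_{X_0}\xrightarrow{\ \wedge\,d\eps\ }
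 \Omega^\bullet_{Z/A}\to\Omega^\bullet_{Z/B}\to0.\label{eq:GM}
\end{gather}
The first is the tensor product of~\eqref{eq:B} with the flat $B$-modules
$\Omega^r_{Z/B}$. For the second, the local isomorphism $Z\simeq Y\times_AB$
gives $\Omega^1_{Z/A}\simeq\Omega^1_{Z/B}\oplus\OO_{X_0}\,d\eps$ locally, and we
take exterior powers. In degree one, \eqref{eq:GM} is an extension of the
locally free sheaf $\Omega^1_{Z/B}$ by $\OO_{X_0}$. Denote its class by
\[
\xi\in\Ho^1\bigl(Z,\mathcal Hom(\Omega^1_{Z/B},\OO_{X_0})\bigr)
=\Ho^1(X_0,T_{X_0}).
\]

\begin{lemma}\label{lem:xi}
\leavevmode
\begin{enumerate}
\item The connecting map
$\Ho^q(\Omega^r_{Z/B})\to\Ho^{q+1}(\Omega^{r-1}_{X_0})$ of the degree-$r$ part
of~\eqref{eq:GM} is, up to sign, $b\mapsto\xi\cup(b|_{X_0})$.
\item If $\xi=0$, then $f$ extends to an $A$-isomorphism $Y'\to Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose local splittings $s_i\colon\Omega^1_{Z/B}\to\Omega^1_{Z/A}$ and write
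$s_j-s_i=\theta_{ij}\,d\eps$. The vector fields $\theta_{ij}$ on $X_0$ form a
cocycle representing $\xi$. The maps $\Lambda^rs_i$ are local splittings in
degree $r$. Since $d\eps\wedge d\eps=0$, we have
\[
(\Lambda^rs_j-\Lambda^rs_i)(\omega)
=d\eps\wedge(\theta_{ij}\mathbin{\lrcorner}\omega|_{X_0}).
\]
Applying these splittings to a \v Cech cocycle gives (1).

(2) A retraction $\Omega^1_{Z/A}\to\OO_{X_0}$ is an $A$-derivation
$\partial\colon\OO_Z\to\OO_{X_0}$ with $\partial\eps=1$. For a local section $w$
of $\OO_Z$, the Leibniz rule gives
\[
\partial(\eps w)=w|_{X_0}=\partial\bigl((\eps-\tau)w\bigr).
\]
So $\partial$ maps each of the ideals of $Y$ and $Y'$ isomorphically onto
$\OO_{X_0}$. The sheaf of $A$-algebras $\Ker\partial$ is therefore a complement
to both ideals, and projects isomorphically onto $\OO_Y$ and onto $\OO_{Y'}$.
The two projections agree on $\bar Y$, so the resulting isomorphism extends $f$.
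\end{proof}

\subsection{A lifting criterion}

\begin{defi}
Classes $x\in\DR^m(X/R)$ and $x'\in\DR^m(X'/R)$ are \emph{joined} if, for every
$\nu$ and $f$ as above, some $c\in\Ho^m(\Omega^\bullet_{Z/A})$ satisfies
\[
c|_Y=x|_Y\ \text{ in }\DR^m(Y/A),\qquad
c|_{Y'}=x'|_{Y'}\ \text{ in }\DR^m(Y'/A).
\]
\end{defi}

The joined pairs form an $R$-module, because the differential of
$\Omega^\bullet_{Z/A}$ is $A$-linear.

\begin{prop}\label{prop:main}
Assume that $X_0$ satisfies infinitesimal Torelli in degree $m$ and that, for
all $r$, every class in $\F^r\DR^m(X/R)$ is joined to a class in
$\F^r\DR^m(X'/R)$. Then there is an $R$-isomorphism $X'\to X$ that is the
identity on $X_0$.
\end{prop}

\begin{proof}
Given $\nu$ and $f$, we show that $\xi=0$. Let $1\leq r\leq m$ and
$a\in\Ho^{m-r}(\Omega^r_{X_0})$. By Lemma~\ref{lem:bc}(2), the class $a$ lifts
to $\Ho^m(\Omega^{\geq r}_{X/R})$. Let $x\in\F^r\DR^m(X/R)$ be the image of such
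a lift. Choose $c$ joining $x$ to a class $x'\in\F^r\DR^m(X'/R)$, and let
$\bar c$ be the image of $c$ in $\Ho^m(\Omega^\bullet_{Z/B})$.

Truncate~\eqref{eq:MV} to degrees less than $r$. By Lemma~\ref{lem:bc}(1) with
$j=m-1$, the long exact sequence gives an injection
\[
\Ho^m(\Omega^{<r}_{Z/B})\hookrightarrow
\Ho^m(\Omega^{<r}_{Y/A})\oplus\Ho^m(\Omega^{<r}_{Y'/A}).
\]
The class $\bar c$ maps to zero on the right, since $x$ and $x'$ lie in $\F^r$.
Hence $\bar c$ is the image of some $b\in\Ho^m(\Omega^{\geq r}_{Z/B})$. We have
$\bar c|_{X_0}=x|_{X_0}$, so Lemma~\ref{lem:bc}(3) shows that $b|_{X_0}$ maps to
$a$ in $\Ho^{m-r}(\Omega^r_{X_0})$.

Now take the connecting maps of~\eqref{eq:GM}, of its part in degrees at least
$r$, and of its part in degree $r$. Up to sign, they form a commutative diagram
\[
\begin{tikzcd}
\Ho^m(\Omega^\bullet_{Z/B})\ar[d,"\delta"']
&\Ho^m(\Omega^{\geq r}_{Z/B})\ar[l]\ar[r]\ar[d,"\delta"']
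&\Ho^{m-r}(\Omega^r_{Z/B})\ar[d,"\delta"]\\
\Ho^m(\Omega^\bullet_{X_0})
&\Ho^m(\Omega^{\geq r-1}_{X_0})\ar[l,hook']\ar[r]
&\Ho^{m-r+1}(\Omega^{r-1}_{X_0}).
\end{tikzcd}
\]
The lower left arrow is injective by Lemma~\ref{lem:bc}(3). As $\bar c$ comes
from $c$, we have $\delta\bar c=0$, and therefore $\delta b=0$. The right square
and Lemma~\ref{lem:xi}(1) give $\xi\cup a=0$. Since $r$ and $a$ were arbitrary,
the injectivity of~\eqref{eq:torelli} gives $\xi=0$.

By Lemma~\ref{lem:xi}(2), $f$ extends from $R/I_\nu$ to $R/I_{\nu+1}$. Starting
from the identity of $X_0$, we obtain an isomorphism between the formal
completions of $X'$ and $X$. An isomorphism between the completions of proper
$R$-schemes comes from an isomorphism of the
schemes~\cite[Th\'eor\`eme~5.4.1]{EGA}.
\end{proof}

\section{Deformations over a power series ring}\label{sec:0}

In this section $R=\C[[t_1,\ldots,t_n]]$. Let $\sigma$ and $\sigma'$ be the
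isomorphisms~\eqref{eq:sigma0} for $X$ and $X'$.

We recall how the Gauss--Manin connection is defined~\cite{KO}. Let
$\Omega^\bullet_{\widehat X/\C}$ be the complex of continuous forms on the formal
completion $\widehat X$, and let $L$ be its ideal generated by
$dt_1,\ldots,dt_n$. The quotient by $L$ computes $\DR^*(X/R)$, by the theorem on
formal functions, and $\nabla$ is the connecting map of
\[
0\to L/L^2\to\Omega^\bullet_{\widehat X/\C}/L^2\to
\Omega^\bullet_{\widehat X/\C}/L\to0 .
\]
In particular, every class coming from $\Ho^m(\Omega^\bullet_{\widehat X/\C})$ is
horizontal.

\begin{lemma}\label{lem:0}
For every $\alpha\in\DR^m(X_0/\C)\otimes R$, the classes $\sigma(\alpha)$ and
$\sigma'(\alpha)$ are joined.
\end{lemma}

\begin{proof}
By linearity we may assume that $\alpha\in\DR^m(X_0/\C)$. Let $T$ be any of $Z$,
$Y$, $Y'$, $\widehat X$, $\widehat X'$. We claim that the restriction
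$\Omega^\bullet_{T/\C}\to\Omega^\bullet_{X_0}$ is a quasi-isomorphism.

Over an affine open $U\subset X_0$, smoothness identifies $T$ with the product
of $U$ and one of $\Spec B$, $\Spec A$, $\Spf R$. The rings $A$ and $B$ are
defined by monomial relations, so we may give the variables $t_i,\eps$ and their
differentials weight one. Then $\Omega^\bullet_{T/\C}(U)$ is the product of its
homogeneous parts, and the part of weight zero is $\Omega^\bullet_{X_0}(U)$. If
$\iota$ denotes contraction with the Euler derivation of the grading, then
$d\iota+\iota d$ is multiplication by $w$ in weight $w$. The parts of positive
weight are thus acyclic, which proves the claim.

It follows that $\alpha$ extends uniquely to a class
$\alpha_T\in\Ho^m(\Omega^\bullet_{T/\C})$. By uniqueness, these classes are
compatible with restriction. The image of $\alpha_{\widehat X}$ in $\DR^m(X/R)$ is
horizontal with value $\alpha$, so it is $\sigma(\alpha)$. Likewise
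$\alpha_{\widehat X'}$ has image $\sigma'(\alpha)$. We take for $c$ the image of
$\alpha_Z$ in $\Ho^m(\Omega^\bullet_{Z/A})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
There is nothing to prove if $n=0$. Otherwise let $X'$ be the twist of $X$ by
$g_0$, so that $\sigma'=\sigma\circ g_0^*$. By Lemma~\ref{lem:0}, every
$x\in\DR^m(X/R)$ is joined to $\sigma'\sigma^{-1}(x)=h(x)$. Since $h$ preserves
the Hodge filtration, Proposition~\ref{prop:main} provides a lift $g$ of $g_0$.
The map $g^*$ commutes with $\nabla$ and reduces to $g_0^*$. It therefore agrees
with $h$ on horizontal sections, and these generate $\DR^m(X/R)$.
\end{proof}

\section{Lifting over the Witt vectors}\label{sec:p}

In this section $R=W$ and $p>2$, so $A=W/p^{\nu+1}$ and $\tau=p^\nu$. Let $\sigma$
and $\sigma'$ be the isomorphisms~\eqref{eq:sigmap} for $X$ and $X'$. All divided
powers $\gamma_j$ are compatible with the canonical ones on $pA$. We need only
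the basic description of crystalline cohomology.

\begin{prop}[{\cite[V, \S2.3]{Berthelot}, \cite[Theorem~7.1]{BO78}}]
\label{prop:cris}
Let $X_0\hookrightarrow P$ be a closed immersion into a smooth $A$-scheme, with
divided power envelope $D$. Give
$\Omega^\bullet_D=\OO_D\otimes_{\OO_P}\Omega^\bullet_{P/A}$ the differential that
extends the one on $\Omega^\bullet_{P/A}$ and satisfies
$d\gamma_j(u)=\gamma_{j-1}(u)\,du$. Then there is an isomorphism
$\cris^m(X_0/A)\simeq\Ho^m(\Omega^\bullet_D)$, functorial in the immersion
$X_0\hookrightarrow P$.
\end{prop}

For $P=Y$ we have $D=Y$, and $\sigma$ is the limit over $\nu$ of the resulting
isomorphisms $\cris^m(X_0/A)\simeq\DR^m(Y/A)$. The same applies to $Y'$ and
$\sigma'$.

\begin{lemma}\label{lem:p}
For every $\alpha\in\cris^m(X_0/W)$, the classes $\sigma(\alpha)$ and
$\sigma'(\alpha)$ are joined.
\end{lemma}

\begin{proof}
The obstruction to extending a line bundle from $Y$ to $Z$ is additive and lies
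in $\Ho^2(X_0,\OO_{X_0})$, which is killed by $p$. So the $p$-th power of an ample
line bundle extends to $Z$. The extension is again ample, and we may embed $Z$ in
a projective space $P$ over $A$. Let $D$ be the divided power envelope of $X_0$
in $P$.

The ideal of $X_0$ in $\OO_Z$ consists of the pairs with components in $p\OO_Y$
and $p\OO_{Y'}$, so it has componentwise divided powers. The universal property
of $D$ gives a divided power homomorphism $\OO_D\to\OO_Z$, and hence a map of
graded algebras
\[
\phi\colon\Omega^\bullet_D\to\Omega^\bullet_{Z/A}.
\]

We check that $\phi$ commutes with $d$. The ideal of $X_0$ in $P$ is generated by
$p$ and the local equations $u$ of $Y$, and the divided powers of $p$ lie in $A$.
Thus $\Omega^\bullet_D$ is generated over $\Omega^\bullet_{P/A}$ by the
$\gamma_j(u)$ with $j\geq2$, and it suffices to check on these. For $j\geq2$ we
have
\[
v_p(j!)\leq\frac{j-1}{p-1}<\nu(j-1),
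\]
so $p^{\nu j}/j!$ is zero in $A$. Since $\phi(u)$ has the form $(0,p^\nu w)$, it
follows that $\phi(\gamma_j(u))=0$. On the other hand,
$\phi(d\gamma_j(u))=\phi(\gamma_{j-1}(u))\,d\phi(u)$. This is zero for $j\geq3$,
and for $j=2$ it is $\frac12d(\phi(u)^2)=0$. Hence $\phi$ is a map of complexes.

Let $c\in\Ho^m(\Omega^\bullet_{Z/A})$ be the image under $\phi$ of the class of
$\alpha$ in $\cris^m(X_0/A)\simeq\Ho^m(\Omega^\bullet_D)$. The composite
$\Omega^\bullet_D\to\Omega^\bullet_{Z/A}\to\Omega^\bullet_{Y/A}$ is the map induced
by the morphism of immersions $(X_0\hookrightarrow Y)\to(X_0\hookrightarrow P)$.
The functoriality in Proposition~\ref{prop:cris} gives $c|_Y=\sigma(\alpha)|_Y$.
In the same way, $c|_{Y'}=\sigma'(\alpha)|_{Y'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $X'$ be the twist of $X$ by $g_0$. By functoriality,
$\sigma'=\sigma\circ g_0^*$, so Lemma~\ref{lem:p} joins every $x\in\DR^m(X/W)$ to
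$h(x)$. Since $h$ preserves the Hodge filtration, Proposition~\ref{prop:main}
provides a lift of $g_0$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:main} and Lemmas~\ref{lem:0} and~\ref{lem:p} do not require
$X'$ to be a twist of $X$. For any $X$ and $X'$ as in~\ref{ass}, with $X_0$
satisfying infinitesimal Torelli in degree $m$, they show that the identity of
$X_0$ extends to an isomorphism $X'\to X$ whenever $\sigma'\sigma^{-1}$ maps
$\F^r\DR^m(X/R)$ into $\F^r\DR^m(X'/R)$ for all $r$.
\end{remark}

\end{document}
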